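# A short disproof of Goldmakher's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangerel recently disproved Goldmakher's conjecture on logarithmic sums of completely multiplicative functions. We give an explicit counterexample with a proof of under a page, using only Mertens' estimates, the Euler product, the pole of $\zeta$ and partial summation. The counterexample violates the conjecture by a power of $\log x$. As a supplement, we determine the largest possible power.

## 1. Introduction

Let $\mathcal F$ be the set of completely multiplicative functions $f$ with $|f(n)|\le 1$ for all $n$. For $f\in\mathcal F$ put

$$
L_f(x)=\sum_{n\le x}\frac{f(n)}n,\qquad
E_f(x)=\exp\Big(\sum_{p\le x}\frac{\operatorname{Re}f(p)}p\Big),\qquad
F(s)=\sum_{n\ge1}\frac{f(n)}{n^s}\quad(\operatorname{Re}s>1).
$$

Write $\mathbb D^2=\mathbb D(f,1;x)^2=\sum_{p\le x}(1-\operatorname{Re}f(p))/p$. Mertens' theorem gives $E_f(x)\asymp(\log x)e^{-\mathbb D^2}$ for $x\ge2$, so the two quantities are interchangeable below.

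### Previous results

Goldmakher [G, Conjecture 2.6] conjectured a bound for sums over $y$-smooth numbers whose case $y=x$ is

$$
L_f(x)\ll 1+E_f(x).
$$

Granville and Soundararajan [GS, Lemma 4.3] had proved $L_f(x)\ll 1+(\log x)e^{-\mathbb D^2/2}$. Granville and Mangerel [GM, Proposition 1.2] later proved that, uniformly for $f\in\mathcal F$ and large $x$,

$$
L_f(x)\ll(\log x)(1+\mathbb D^2)e^{-\lambda\mathbb D^2}+\log\log x, \tag{1}
$$

where $\lambda=0.8221\ldots$ is defined by

$$
\frac1{2\pi}\int_0^{2\pi}|e^{i\theta}-\lambda|\,d\theta=2-\lambda.
$$

They also gave examples with $|L_f(x)|\asymp(\log x)e^{-\lambda\mathbb D^2}$. In those examples $L_f(x)$ is bounded, so they do not contradict the conjecture. The conjecture was disproved in 2026.

**Theorem (Mangerel [M, Theorem 1.1]).** *There is an $f\in\mathcal F$ such that*

$$
\limsup_{x\to\infty}\frac{|L_f(x)|}{1+E_f(x)}=\infty .
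$$

Mangerel's proof is the only one I know of. It analyses a piecewise-defined function using a lemma of Hall and Tenenbaum on prime sums. It then applies Plancherel's theorem to $1*f$ and estimates the resulting integral in five ranges. Finally, it repeats this analysis inside an induction to obtain a single $f$.

### What is new

We give a short proof of the following explicit and stronger form of Mangerel's theorem.

**Theorem 1.** *Let $x_0=1$, and for $k\ge1$ let $x_k=\exp\exp(k!)$ and $t_k=(\log x_k)^{-1/4}$. Define a completely multiplicative function by*

$$
f(p)=p^{it_k}\cdot\frac{4+3i\sin(t_k\log p)}5\qquad(x_{k-1}<p\le x_k).
$$

*Then $f\in\mathcal F$, and for every $0<c<1/20$,*

$$
\limsup_{x\to\infty}\frac{|L_f(x)|}{(\log x)^c\,(1+E_f(x))}=\infty. \tag{2}
$$

Two things make the proof short.

* **The choice of $f$.** On each block, $\operatorname{Re}(f(p)p^{-it_k})$ is constant and $\operatorname{Re}f(p)$ is a cosine polynomial of degree two in $t_k\log p$. The two prime sums we need can therefore be read off, without the prime number theorem.
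* **A test at a single scale.** Partial summation and the triangle inequality turn the conjectured bound into an inequality between one value of $F$ and one value of $E_f$. This replaces the convolution, the mean square and the splitting into ranges. It also removes the induction, since the earlier blocks have a negligible effect on these two values.

The general shape of the example is not new. Taking $f(p)$ periodic in $t\log p$ is done in [GM]. Letting $t$ be a negative power of $\log x$, making $F$ large near $1+it$, and gluing along sparse scales are ideas from [M]. Contradicting an assumed bound on partial sums through the Dirichlet series is classical; see [SS] for a related use.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement, showing that the extreme size of $|L_f(x)|/(1+E_f(x))$ is $(\log x)^{1-\lambda+o(1)}$. The lower bound there appears to be new.

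## 2. Proof of Theorem 1

### Textbook estimates

For $x\ge2$ we have Mertens' estimates

$$
\sum_{p\le x}\frac1p=\log\log x+O(1),\qquad \sum_{p\le x}\frac{\log p}p=\log x+O(1). \tag{3}
$$

Uniformly for $f\in\mathcal F$ and real $t$, we also have

$$
\log\Big|F\Big(1+\frac1{\log x}+it\Big)\Big|=\sum_{p\le x}\frac{\operatorname{Re}(f(p)p^{-it})}p+O(1). \tag{4}
$$

Indeed, put $\sigma=1+1/\log x$. By the Euler product, the left side is $\sum_p\operatorname{Re}(f(p)p^{-it})p^{-\sigma}+O(1)$. By (3),

$$
\sum_{p\le x}\Big(\frac1p-\frac1{p^{\sigma}}\Big)\le\sum_{p\le x}\frac{\log p}{p\log x}\ll1,
\quad\text{and hence}\quad
\sum_{p>x}\frac1{p^{\sigma}}=\log\zeta(\sigma)-\log\log x+O(1)\ll1.
$$

This gives (4). Taking $f=1$ in (4), and using $|\zeta(s)|\asymp1/|s-1|$ near $s=1$, we get

$$
\sum_{p\le x}\frac{\cos(t\log p)}p=\log\frac1t+O(1)\qquad\Big(\frac1{\log x}\le t\le\eta\Big) \tag{5}
$$

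for a small absolute constant $\eta>0$.

### The test

**Lemma.** *Let $f\in\mathcal F$ and $0<c<1$, and suppose that the limsup in (2) is finite. Then, uniformly for $U\ge1$ and $t\ge1/U$,*

$$
|F(1+1/U+it)|\ll_{f,c} t\,U^{1+c}\big(1+E_f(e^U)\big).
$$

*Proof.* Put $B=1+E_f(e^U)$. For $u\ge\log 2$, (3) gives

$$
|\log E_f(e^u)-\log E_f(e^U)|\le|\log(u/U)|+O(1).
$$

So the hypothesis implies

$$
|L_f(e^u)|\ll B\,u^c\Big(\frac uU+\frac Uu\Big).
$$

This also holds for $0<u<\log2$, where the left side is $1$. Let $s=1/U+it$, so that $|s|\le2t$. By partial summation,

$$
F(1+s)=s\int_0^\infty L_f(e^u)e^{-su}\,du. \tag{6}
$$

Taking absolute values and substituting $u=Uv$, we obtain

$$
|F(1+s)|\ll B\,t\,U^{1+c}\int_0^\infty(v^{c+1}+v^{c-1})e^{-v}\,dv\ll B\,t\,U^{1+c}.\qquad\blacksquare
$$

### The example fails the test

Let $f$ be as in Theorem 1. Since $|4+3i\sin\theta|\le5$, we have $f\in\mathcal F$. Let $k\to\infty$, and write $U=\log x_k=e^{k!}$ and $t=t_k=U^{-1/4}$.

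The primes $p\le x_{k-1}$ are negligible, because their reciprocals sum to $(k-1)!+O(1)=o(\log U)$. For the remaining primes $p\le e^U$ we have, with $\theta=t\log p$,

$$
\operatorname{Re}(f(p)p^{-it})=\frac45,\qquad
\operatorname{Re}f(p)=\frac{4\cos\theta-3\sin^2\theta}5=\frac{8\cos\theta+3\cos2\theta-3}{10}.
$$

The first identity, with (3) and (4), gives

$$
|F(1+1/U+it)|=U^{4/5+o(1)}.
$$

The second, with (3) and with (5) applied to $t$ and $2t$, gives

$$
\frac{\log E_f(e^U)}{\log U}\longrightarrow\frac1{10}\Big(\frac84+\frac34-3\Big)=-\frac1{40}.
$$

Thus $E_f(e^U)\le1$ for large $k$. If the limsup in (2) were finite, the Lemma would give

$$
U^{4/5+o(1)}\ll t\,U^{1+c}=U^{3/4+c},
$$

which is false for $c<1/20$. This proves Theorem 1, and with it Mangerel's theorem. $\blacksquare$

## 3. Supplement: the sharp exponent

**Theorem 2.**

(a) *There is an $f\in\mathcal F$, with $|f(n)|=1$ for all $n$, such that (2) holds for every $0<c<1-\lambda=0.177\ldots$.*

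(b) *As $x\to\infty$,*

$$
\sup_{f\in\mathcal F}\frac{|L_f(x)|}{1+E_f(x)}=(\log x)^{1-\lambda+o(1)}.
$$

Part (b) shows that the exponent in (a) is best possible. It also sharpens Mangerel's finite-scale statement [M, Theorem 1.2], that this supremum tends to infinity.

The upper bound in (b) is due to Granville and Mangerel. It follows from (1), since $\mathbb D^2\ll\log\log x$ and $E_f(x)^\lambda\le1+E_f(x)$. This is our only use of (1). It remains to prove the lower bounds.

### A better periodic function

Put

$$
g(\theta)=\frac{e^{i\theta}-\lambda}{|e^{i\theta}-\lambda|}.
$$

This function comes from [GM]. The choice $f(p)=g(t\log p)$ gives equality in the bound $\operatorname{Re}(f(p)(p^{-it}-\lambda))\le|p^{-it}-\lambda|$, on which (1) rests.

The functions $\operatorname{Re}g(\theta)$ and $\operatorname{Re}(g(\theta)e^{-i\theta})$ are even and continuous, and both equal $1$ at $\theta=0$. Let $a$ and $b$ be their respective means over a period. By the definition of $\lambda$ we have $b-\lambda a=2-\lambda$, that is,

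$$
2-b=\lambda(1-a).
$$

Since $b\le1$ and $0<\lambda<1$, this forces $a<0$. Put $\beta=1/(1-a)\in(0,1)$. Then

$$
1-\beta+\beta a=0,\qquad 1-\beta+\beta b=(\beta-1)+(2-\lambda). \tag{7}
$$

Let $U\to\infty$ and $t=U^{\beta-1}$. For any fixed even, continuous, $2\pi$-periodic function $\phi$ with mean $m$,

$$
\frac1{\log U}\sum_{p\le e^U}\frac{\phi(t\log p)}p\longrightarrow(1-\beta)\phi(0)+\beta m. \tag{8}
$$

For $\phi=1$ this follows from (3), and for $\phi(\theta)=\cos j\theta$ with $j\ge1$ it follows from (5). The general case follows from (3) and uniform approximation by cosine polynomials.

Define $h=h_U\in\mathcal F$ by $h(p)=g(t\log p)$, and let $H$ be its Dirichlet series. By (4), (7) and (8),

$$
E_h(e^U)=U^{o(1)},\qquad |H(1+1/U+it)|=t\,U^{2-\lambda+o(1)}. \tag{9}
$$

### Proof of (a)

With $x_k$ as before, set

$$
f(p)=g\big((\log x_k)^{\beta-1}\log p\big)\qquad(x_{k-1}<p\le x_k).
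$$

Take $U=\log x_k$. The primes $p\le x_{k-1}$ again contribute $o(\log U)$ to each prime sum, so (9) holds with $f,F$ in place of $h,H$. If the limsup in (2) were finite, the Lemma would give $U^{2-\lambda+o(1)}\ll U^{1+c}$. This is false for $c<1-\lambda$. $\blacksquare$

### Proof of the lower bound in (b)

Let $x$ be large. Put $V=\frac12\log x$ and $U=V/(\log V)^2$, and take $h=h_U$. Apply (6) to $h$. Since $|L_h(e^u)|\le1+u$, the range $u>V$ contributes $O(V^2e^{-V/U})=o(1)$ to the integral. Hence (9) gives

$$
\int_0^V|L_h(e^u)|\,du\ge(\log x)^{2-\lambda+o(1)}. \tag{10}
$$

We turn this average into a value at $x$ by choosing the phases at the large primes. This device is familiar from examples showing that Halász's theorem is sharp; compare [Mo].

Let $P$ be the set of primes in $(\sqrt x,x]$, and put $f(p)=h(p)$ for $p\notin P$. Then

$$
L_f(x)=A+\sum_{p\in P}\frac{f(p)}pL_h(x/p),
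$$

where $A$ does not depend on the values of $f$ on $P$. Choose these values on the unit circle so that all nonzero terms on the right have the same argument. Then

$$
|L_f(x)|\ge\sum_{p\in P}\frac{|L_h(x/p)|}p. \tag{11}
$$

By (3), there is an absolute constant $K$ such that $\sum_{z<p\le e^Kz}(\log p)/p\ge1$ for all $z\ge2$. For $K\le u\le V$, let $P_u\subseteq P$ be the set of primes in $(xe^{-u},xe^{K-u}]$. Then $\sum_{p\in P_u}1/p\ge1/\log x$. Each $p\in P_u$ satisfies $e^{u-K}\le x/p<e^u$, and so $|L_h(e^u)|\le|L_h(x/p)|+K+1$. Therefore

$$
\frac{|L_h(e^u)|}{\log x}\le\sum_{p\in P_u}\frac{|L_h(x/p)|+K+1}p.
$$

A given prime belongs to $P_u$ only for $u$ in an interval of length at most $K$. Integrating, and using (11) and $\sum_{p\in P}1/p\ll1$, we find

$$
\frac1{\log x}\int_K^V|L_h(e^u)|\,du\ll|L_f(x)|+1.
$$

The range $0\le u\le K$ contributes $O(1)$ to (10), so $|L_f(x)|\ge(\log x)^{1-\lambda+o(1)}$.

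Finally, $f$ and $h$ agree on the primes up to $e^U$. By (3) and (9),

$$
E_f(x)\ll\frac{\log x}U\,E_h(e^U)=(\log x)^{o(1)}.
$$

This completes the proof. $\blacksquare$
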